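\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PD}{\mathcal{P}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stein's Paradox from Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean of a Gaussian sample in $\R^m$ is always minimax, and it is admissible exactly when $m\le2$. On a space of nonpositive curvature its role is played by the sample Fr\'echet mean, for which general shrinkage theorems have been asymptotic in the number of means being estimated.

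We decide both questions for a single mean on a symmetric space of nonpositive curvature. Unless the space is flat, the sample Fr\'echet mean is neither admissible nor minimax. This holds for every sample size and every centrally symmetric error law with finite variance that is not concentrated on a flat. It applies in particular to hyperbolic spaces and to positive definite matrices with the affine-invariant metric. The main tool is a distribution-free risk bound in which Jensen's inequality for Busemann functions replaces integration by parts. We also extend Stein's theorem to Hadamard manifolds of bounded curvature, find explicit minimax estimators on hyperbolic space, and show that a proper Bayes estimator can dominate the sample mean already in dimension two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If $X$ is a Gaussian vector in $\R^m$ with mean $\theta$ and identity covariance, and $m\ge3$, then
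\begin{equation}\label{eqn:JS}
\E\,\Big|\Big(1-\frac{m-2}{|X|^2}\Big)X-\theta\Big|^2<\E\,|X-\theta|^2\qquad\text{for all }\theta\in\R^m .
\end{equation}
This is \emph{Stein's paradox}, discovered in 1956 \cite{Stein} and put in the above form by James and Stein \cite{JS}. The natural unbiased estimator is improved by pulling it toward an arbitrarily chosen origin. The effect has three well-known limits. It is absent when $m\le2$. The gain cannot be bounded away from zero, because $X$ is minimax. Finally, the improvement can come from a proper Bayes estimator only when $m\ge5$ \cite{Brown,Strawderman}.

Many kinds of data take values in a curved space. Covariance matrices and diffusion tensors, for instance, lie in the cone $\PD_p$ of positive definite $p\times p$ matrices, whose affine-invariant metric
\[
d(A,B)=\|\log(A^{-1/2}BA^{-1/2})\|_F
\]
has nonpositive curvature. This paper shows that Stein's paradox holds on such spaces, and that on every symmetric space of nonpositive curvature other than $\R^m$, all three of its limits disappear.

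\subsection{Background}

A \emph{Hadamard manifold} $M$ is a complete, simply connected Riemannian manifold of nonpositive sectional curvature. A random point $T\in M$ with finite second moment has a unique \emph{Fr\'echet mean}, the point $\theta$ that minimizes $\E\,d(T,\theta)^2$. It is characterized by
\begin{equation}\label{eqn:unbiased}
\E\log_\theta T=0,
\end{equation}
where $\log_\theta$ is the inverse of the exponential map \cite{Sturm}. When (\ref{eqn:unbiased}) holds we call $T$ \emph{unbiased} for $\theta$. The \emph{sample Fr\'echet mean} $\bar X_n$ is the Fr\'echet mean of the empirical distribution of a sample $X_1,\dots,X_n$.

Unless another loss is specified, the \emph{risk} of an estimator $\delta$ of $\theta$ is $\E\,d(\delta,\theta)^2$. One estimator \emph{dominates} another if its risk is nowhere larger and somewhere smaller. An estimator is \emph{admissible} if it is not dominated, and \emph{minimax} if the supremum of its risk is as small as possible.

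The work closest to ours is that of McCormack and Hoff \cite{MH1}. They introduced a geodesic James--Stein estimator for many Fr\'echet means in nonpositive curvature and proved that it dominates the unbiased estimator asymptotically, as the number of means grows. In \cite{MH2} they studied optimal equivariant estimation of one mean. Yang, Doss and Vemuri \cite{YDV} constructed shrinkage estimators on $\PD_p$ for the log-Euclidean metric, which is flat. Komaki \cite{Komaki} showed that negative curvature of a model manifold allows one to improve on the Jeffreys prior, in a large-sample expansion of predictive risk.

Exact results are classical for the Wishart model. James and Stein \cite{JS} showed that no multiple of the sample covariance matrix is minimax under Stein's loss, and orthogonally equivariant minimax estimators are given in \cite{DS,Takemura}. This example is traditionally explained by the non-amenability of $GL_p(\R)$; see \cite{BM}. Non-amenability alone, however, only removes the guarantee that the best equivariant estimator is minimax. It does not say what happens in a given model.

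These results leave open the direct analogue of Stein's question: on a fixed curved space, and for a fixed sample size, is $\bar X_n$ admissible, and is it minimax? We know of no earlier answer, even for the \emph{Riemannian Gaussian} law \cite{Said} on $\PD_p$, whose density with respect to volume is
\begin{equation}\label{eqn:gauss}
p_\theta(x)\propto e^{-d(x,\theta)^2/2\sigma^2}.
\end{equation}
Here and below, $\sigma>0$ is known.

\subsection{An example}

The mechanism can be seen in the upper half-plane $\HH^2$. This is the space of $2\times2$ positive definite matrices of determinant one, and on it $\cosh d-1$ is half of Stein's loss. The following is a version of the covariance example of \cite{JS}.

\begin{prop}\label{prop:example}
Let $X=u+iv\in\HH^2$ lie in a uniformly random direction from $\theta$, at an independent distance whose law does not depend on $\theta$. Suppose that $C=\E\cosh d(X,\theta)\in(1,\infty)$, and put $\lambda=\sqrt{2C-1}$. Then
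\[
\E\cosh d(u+i\lambda v,\theta)=\sqrt{2C-1}<C\qquad\text{for all }\theta\in\HH^2.
\]
\end{prop}

\begin{proof}
The estimator commutes with the isometries $z\mapsto az+b$, so we may take $\theta=i$. Then $\cosh d(X,i)=(u^2+1)/2v+v/2$. Since $v$ is harmonic, $\E v=1$. The left-hand side therefore equals $(C-\frac12)/\lambda+\lambda/2=\sqrt{2C-1}$.
\end{proof}

The observation is too low on average, in the sense that $\E\log v<0$ when $\theta=i$, and this is true whichever boundary point is placed at the top. The underlying reason does not involve isotropy. The function $1/v$ is log-convex along geodesics, so Jensen's inequality gives the same sign for any unbiased estimator.

A similar structure is present on $\PD_p$. Along a geodesic $t\mapsto ge^{tV}g^\top$, each leading principal minor $\Delta_j$ is a nonnegative combination of exponentials, by the Cauchy--Binet formula. It is therefore log-convex, and so is $\Delta_1\cdots\Delta_{p-1}$. Up to a constant factor and a multiple of $\log\det$, the logarithm of this product is a Busemann function. We will show that the gap in Jensen's inequality for such functions can always be converted into a reduction of risk.

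\subsection{Overview}

Theorem \ref{thm:bound} is the general risk bound. Corollary \ref{cor:pinched} applies it to arbitrary unbiased estimators in pinched negative curvature, and Theorem \ref{thm:gauss} extends (\ref{eqn:JS}) to all Hadamard manifolds of bounded curvature and dimension at least three. The main result is Theorem \ref{thm:main}, which shows that $\bar X_n$ is uniformly dominated on every non-flat symmetric space of nonpositive curvature. Corollary \ref{cor:class} gives the resulting classification for Gaussian laws, and Theorem \ref{thm:bayes} produces a dominating estimator that is proper Bayes and admissible. Theorem \ref{thm:convex} extends non-minimaxity to other equivariant estimators and convex losses. Theorems \ref{thm:minimax} and \ref{thm:hyp} then construct minimax estimators.

\section{Main results}

\subsection{Hadamard manifolds}

Let $M$ be a Hadamard manifold of dimension $m$ with sectional curvature in $[-b^2,0]$, where $b>0$, and fix $o\in M$. By the Hessian comparison theorem, the eigenvalues of $\Hess\frac12d(\cdot,\theta)^2$ at distance $r$ from $\theta$ lie between $1$ and $br\coth br\le1+br$. Taylor's formula along a geodesic then gives, for $V\in T_xM$,
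\begin{equation}\label{eqn:taylor}
d(\exp_x(-V),\theta)^2\le d(x,\theta)^2+2\langle\log_x\theta,V\rangle+|V|^2\big(1+b|V|+b\,d(x,\theta)\big).
\end{equation}

For a point $\xi$ of the boundary at infinity $\partial M$, let $\gamma$ be the unit-speed ray from $o$ to $\xi$. The \emph{Busemann function} of $\xi$ is
\[
\beta_\xi(x)=\lim_{t\to\infty}\big(d(x,\gamma(t))-t\big).
\]
It is convex and $C^2$, has unit gradient, vanishes at $o$, and is jointly continuous in $(\xi,x)$ \cite{Eberlein,HI}. We write
\[
\Phi^t_\xi(x)=\exp_x(-t\nabla\beta_\xi(x))
\]
for the point reached by moving a distance $t$ from $x$ toward $\xi$.

Given a nonempty compact set $\Xi\subset\partial M$, define
\[
h(x)=\max_{\xi\in\Xi}\beta_\xi(x),\qquad S_t(x)=\Phi^t_{\xi(x)}(x),
\]
where $\xi(x)$ is a Borel choice of maximizer. If $\Xi=\partial M$, then $h(x)=d(o,x)$, and $S_t$ moves $x$ a distance $t$ along the ray from $x$ through $o$.

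\begin{thm}\label{thm:bound}
Let $T$ be a random point of $M$ with finite second moment, let $\theta\in M$, and put
\[
J=\min_{\xi\in\Xi}\E\big[\beta_\xi(T)-\beta_\xi(\theta)\big].
\]
Then for every $\varepsilon>0$,
\[
\E\,d(S_\varepsilon(T),\theta)^2\le\E\,d(T,\theta)^2-2\varepsilon J+\varepsilon^2\big(1+b\varepsilon+b\,\E\,d(T,\theta)\big).
\]
In particular, if $J\ge J_0>0$ and $\E\,d(T,\theta)\le L$, then the choice $\varepsilon=\min\{1,J_0/(1+b+bL)\}$ lowers the risk by at least $\varepsilon J_0$.
\end{thm}

\begin{proof}
Put $\eta=\xi(\theta)$. Convexity and the definition of $h$ give, for every $x$,
\begin{equation}\label{eqn:chain}
\langle\log_x\theta,\nabla\beta_{\xi(x)}(x)\rangle\le\beta_{\xi(x)}(\theta)-\beta_{\xi(x)}(x)\le h(\theta)-h(x)\le\beta_\eta(\theta)-\beta_\eta(x).
\end{equation}
The point $\eta$ does not depend on $x$, so at $x=T$ the last expression has expectation at most $-J$. Now take $V=\varepsilon\nabla\beta_{\xi(x)}(x)$ in (\ref{eqn:taylor}). For the stated choice of $\varepsilon$, the quadratic term is at most $\varepsilon J_0$.
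\end{proof}

In $\R^m$ the Busemann functions are affine, and $J=0$ for an unbiased estimator. In negative curvature, $J$ is positive unless $T$ is confined to a geodesic through $\theta$.

\begin{cor}\label{cor:pinched}
Suppose that the curvature lies in $[-b^2,-a^2]$ with $a>0$, and take $\Xi=\partial M$. For all $\kappa,L>0$ there are $\varepsilon,c>0$, depending only on $a,b,\kappa,L$, with the following property. Let $T$ be unbiased for $\theta$, and suppose that $r=d(T,\theta)$ satisfies $\E r\le L$ and
\[
\E\big[(1-e^{-2ar})^2\sin^2\angle(\log_\theta T,e)\big]\ge\kappa\qquad\text{for every unit vector }e\in T_\theta M.
\]
Then $\E\,d(S_\varepsilon(T),\theta)^2\le\E\,d(T,\theta)^2-c$.
\end{cor}

No density or symmetry is assumed, and $\theta$ may be arbitrarily far from $o$.

\begin{proof}
Fix $\beta=\beta_\xi$. The comparison theorem for horospheres \cite{HI} states that
\[
\Hess\beta(v,v)\ge a\big(|v|^2-\langle\nabla\beta,v\rangle^2\big).
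\]
Along a unit-speed geodesic this reads $(e^{a\beta})''\ge a^2e^{a\beta}$. Comparing with the solution of the corresponding equation, we obtain
\[
a\big(\beta(T)-\beta(\theta)\big)\ge\log(\cosh ar+u\sinh ar),\qquad u=\cos\angle(\log_\theta T,\nabla\beta(\theta)).
\]
The function $\psi(u)=\log(\cosh ar+u\sinh ar)-uar$ vanishes at $u=\pm1$, and $\psi''\le-\frac14(1-e^{-2ar})^2$ on $[-1,1]$. Hence $\psi(u)\ge\frac18(1-u^2)(1-e^{-2ar})^2$. By (\ref{eqn:unbiased}) we have $\E[ur]=0$. It follows that $J\ge\kappa/8a$, and Theorem \ref{thm:bound} applies.
\end{proof}

When the curvature may vanish, a uniform gain is impossible in general. For the Gaussian law, Stein's method of integration by parts combines with (\ref{eqn:taylor}) to give the following.

\begin{thm}\label{thm:gauss}
Let $m\ge3$ and let $X$ have the law \textup{(\ref{eqn:gauss})}. For all sufficiently small $\varepsilon>0$, the estimator
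\[
\delta(X)=\exp_X\Big(\frac{\varepsilon\log_Xo}{1+d(o,X)^2}\Big)
\]
has strictly smaller risk than $X$ at every $\theta\in M$.
\end{thm}

\begin{proof}
Write $D=d(o,\cdot)$, $w=(1+D^2)^{-1}$ and $V=\varepsilon w\nabla(D^2/2)$, with $\varepsilon\le1$. Then $|V|^2\le\varepsilon^2w\le1$. Since $\Delta(D^2/2)\ge m$,
\[
\dv V=\varepsilon\big(w\,\Delta(D^2/2)-2D^2w^2\big)\ge\varepsilon(m-2)w.
\]
In polar coordinates about $\theta$, the volume density lies between $r^{m-1}$ and $(b^{-1}\sinh br)^{m-1}$. Thus each moment of $r=d(X,\theta)$ is bounded uniformly in $\theta$. The same bound shows that the flux of $p_\theta V$ through large spheres tends to zero. As $\nabla p_\theta(x)=\sigma^{-2}p_\theta(x)\log_x\theta$, the divergence theorem yields
\[
\E\langle\log_X\theta,V\rangle=-\sigma^2\,\E\dv V.
\]
By the triangle inequality, the ratio $w(X)/w(\theta)$ lies between $1/(2+2r^2)$ and $2+2r^2$. By (\ref{eqn:taylor}) and Jensen's inequality, the risk of $\delta$ minus the risk of $X$ is therefore at most
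\[
\varepsilon\,w(\theta)\Big(-\frac{\sigma^2(m-2)}{\E(1+r^2)}+2\varepsilon\,\E\big[(1+r^2)(1+b+br)\big]\Big).
\]
This is negative for all $\theta$ once $\varepsilon$ is small.
\end{proof}

\subsection{Symmetric spaces}

From now on $M$ is a Hadamard manifold that is a symmetric space. Let $G$ be the identity component of its isometry group and $K$ the stabilizer of $o$. A \emph{flat} is a complete totally geodesic submanifold isometric to a Euclidean space. A point $\xi\in\partial M$ is \emph{regular} if the ray from $o$ to $\xi$ lies in exactly one maximal flat, which we denote by $F_\xi$.

We use the following standard facts \cite{Eberlein,Helgason}. The orbit $G\xi$ equals $K\xi$, so it is compact. If $\xi$ is regular, then so is every point of this orbit. Finally, if $e\in T_oM$ points toward a regular $\xi$, then the positive semidefinite operator $v\mapsto-R(v,e)e$ has kernel $T_oF_\xi$, where $R$ is the curvature tensor.

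\begin{lem}\label{lem:strict}
If $\xi$ is regular, then $\beta_\xi(x)\ge\langle\nabla\beta_\xi(o),\log_ox\rangle$, and the inequality is strict for $x\notin F_\xi$.
\end{lem}

\begin{proof}
The inequality is convexity. If equality holds, then $\beta_\xi$ is affine on the segment from $o$ to $x$, so $\log_ox$ lies in the kernel of $\Hess\beta_\xi(o)$. Let $A$ be the positive semidefinite square root of $-R(\cdot,e)e$. Since $R$ is parallel, the bounded Jacobi fields along the ray to $\xi$ are $e^{-tA}v$ in a parallel frame. Hence $\Hess\beta_\xi(o)=A$, whose kernel is $T_oF_\xi$.
\end{proof}

Fix a regular point at infinity, and define $S_t$ by taking $\Xi$ to be its $G$-orbit. Call a probability measure on $M$ \emph{centrally symmetric} if it is invariant under the isometry $x\mapsto\exp_o(-\log_ox)$.

\begin{thm}\label{thm:main}
Let $P$ be a centrally symmetric probability measure with finite second moment that is not concentrated on a flat through $o$. Let $n\ge1$, and let $X_1,\dots,X_n$ be independent with law $g_*P$, where $g\in G$ is unknown, so that their Fr\'echet mean is $\theta=go$. Then there are $\varepsilon,c>0$ such that
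\[
\E\,d(S_\varepsilon(\bar X_n),\theta)^2\le\E\,d(\bar X_n,\theta)^2-c\qquad\text{for all }g\in G.
\]
In particular, $\bar X_n$ is neither admissible nor minimax.
\end{thm}

\begin{proof}
Let $Q$ be the law of $\bar X_n$ when $g$ is the identity. The sample Fr\'echet mean commutes with isometries. Hence its law for general $g$ is $g_*Q$, its risk is constant, and $Q$ is centrally symmetric. Jensen's inequality for Fr\'echet means \cite{Sturm} gives $d(\bar X_n,o)^2\le\frac1n\sum_id(X_i,o)^2$, so $Q$ has finite second moment. By central symmetry, $\int\log_ox\,dQ(x)=0$.

If a closed ball has positive $P$-measure, then with positive probability it contains the whole sample. Being convex, it then contains $\bar X_n$. Thus the support of $Q$ contains that of $P$, and $Q$ is not concentrated on a flat through $o$. Lemma \ref{lem:strict} now shows that $\int\beta_\xi\,dQ>0$ for every $\xi\in\Xi$. Since $|\beta_\xi|\le d(o,\cdot)$, this integral is continuous in $\xi$, and it has a minimum $J_0>0$ on $\Xi$.

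Finally, $\beta_\xi(gx)-\beta_\xi(go)=\beta_{g^{-1}\xi}(x)$ and $g^{-1}\Xi=\Xi$. So the quantity $J$ of Theorem \ref{thm:bound} equals $J_0$ for every $g$. The expectation $\E\,d(\bar X_n,\theta)$ is also independent of $g$, and that theorem completes the proof.
\end{proof}

\begin{remark}
On $\PD_p$ with $p\ge2$ the estimator has a closed form. Take $o=I$, and let $\rho$ be the diagonal matrix of norm one whose entries are a positive multiple of $p+1-2j$. The ray $e^{-t\rho}$ is regular, and its Busemann function is $\sum_j\rho_j\log(\Delta_j/\Delta_{j-1})$, where $\Delta_0=1$. Among the rotations of a matrix, the diagonal one with decreasing entries maximizes every $\Delta_j$. Therefore
\[
S_\varepsilon\big(U\diag(l_1,\dots,l_p)U^\top\big)=U\diag(e^{-\varepsilon\rho_1}l_1,\dots,e^{-\varepsilon\rho_p}l_p)U^\top
\]
for $U$ orthogonal and $l_1\ge\dots\ge l_p$. This has the same form as the Wishart estimator of Stein and of Dey and Srinivasan \cite{DS}. The hypotheses on $P$ say that $\log X$ is square integrable, has the same law as $-\log X$, and is not confined to a commuting family of matrices.
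\end{remark}

\begin{remark}
The hypothesis on flats cannot be dropped. Suppose that $P$ is a standard Gaussian on a flat $F$ through $o$. The group $G$ contains isometries acting on $F$ by arbitrary translations. In this submodel, projecting an estimator onto $F$ does not increase its loss. The Euclidean minimax theorem then shows that $\bar X_n$ is minimax.

Central symmetry serves only to make $\bar X_n$ unbiased for $go$. We make no claim about asymmetric laws for which it is biased.
\end{remark}

\begin{cor}\label{cor:class}
For a sample of any size from the law \textup{(\ref{eqn:gauss})} on a symmetric Hadamard manifold $M$, the sample Fr\'echet mean is minimax if and only if $M$ is Euclidean. It is admissible if and only if $M$ is Euclidean of dimension at most two.
\end{cor}

\begin{proof}
The Euclidean case is classical \cite{JS,Stein}. Otherwise every flat has volume zero, and Theorem \ref{thm:main} applies.
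\end{proof}

The uniform gain in Theorem \ref{thm:main} also removes the dimension threshold for proper Bayes estimators.

\begin{thm}\label{thm:bayes}
Suppose that $M$ is not Euclidean, and consider a sample of any size from the law \textup{(\ref{eqn:gauss})}. There is a probability measure $\pi$ on $M$ whose Bayes estimator $\delta_\pi$, the Fr\'echet mean of the posterior, is admissible and has maximum risk strictly below the constant risk of $\bar X_n$.
\end{thm}

\begin{proof}
Write $\mathcal R(\theta,\delta)$ for the risk, and $\mathcal R_0$ for that of $\bar X_n$. For a finite measure $\pi$ let $B(\pi)=\inf_\delta\int\mathcal R(\theta,\delta)\,d\pi(\theta)$, and let $L$ be the supremum of $B$ over probability measures. By Theorem \ref{thm:main}, $L\le\mathcal R_0-c$ for some $c>0$.

We first show that if probability measures $\pi_j$ converge vaguely to a measure $\pi$ of mass $\mu$, then
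\begin{equation}\label{eqn:split}
\limsup_jB(\pi_j)\le B(\pi)+(1-\mu)L.
\end{equation}
The law of $r=d(X_1,\theta)$ does not depend on $\theta$. Fix $\eta>0$ and choose $C\ge1$ with $4\,\E[r^2;r>C]<\eta$. Call an estimator \emph{tame} if it always lies within distance $C$ of $X_1$. Any estimator can be made tame by projecting it onto the ball of radius $C$ about $X_1$. This does not increase the loss when $r\le C$, and it leaves a loss of at most $4r^2$ when $r>C$. So it raises the risk by at most $\eta$. A tame estimator has loss at most $(C+r)^2$. Its risk is thus bounded by $A=\E(C+r)^2$, and is continuous in $\theta$ by dominated convergence.

Choose $D$ with $\E[(C+r)^2;r>D]<\eta$. Then choose $s$ such that $\pi\{d(o,\cdot)\ge s\}<\eta/A$ and $\pi\{d(o,\cdot)=s\}=0$. Divide $M$ into three parts:
\[
M_1=\{d(o,\cdot)<s\},\qquad M_2=\{s\le d(o,\cdot)\le s+2D\},\qquad M_3=\{d(o,\cdot)>s+2D\}.
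\]
There are tame estimators $\delta$ and $\delta_j$ with
\[
\int\mathcal R(\theta,\delta)\,d\pi\le B(\pi)+2\eta,\qquad\int_{M_3}\mathcal R(\theta,\delta_j)\,d\pi_j\le L\,\pi_j(M_3)+2\eta.
\]
Use $\delta$ when $d(o,X_1)\le s+D$, and $\delta_j$ otherwise. Unless $r>D$, this rule selects $\delta$ when $\theta\in M_1$ and $\delta_j$ when $\theta\in M_3$. Hence
\[
B(\pi_j)\le\int_{M_1}\mathcal R(\theta,\delta)\,d\pi_j+A\,\pi_j(M_2)+L\big(1-\pi_j(M_1)\big)+3\eta.
\]
By vague convergence, the upper limit of the right-hand side is at most $B(\pi)+L(1-\mu+\eta)+6\eta$. This proves (\ref{eqn:split}).

Next choose a probability measure $\pi_0$ with $B(\pi_0)>L-c/4$, and a continuous, compactly supported function $w$ with $0\le w\le c/2$ and $\int w\,d\pi_0>c/4$. Let $V$ be the supremum of $B(\pi)+\int w\,d\pi$ over probability measures. Then
\[
L<V\le L+c/2<\mathcal R_0.
\]
Take a maximizing sequence that converges vaguely to some $\pi$ of mass $\mu$. By (\ref{eqn:split}) and the homogeneity of $B$,
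\[
V\le B(\pi)+\int w\,d\pi+(1-\mu)L\le\mu V+(1-\mu)L.
\]
So $\mu=1$, and $\pi$ attains the supremum.

Fix $\theta$, and let $\pi^t$ be the mixture of $\pi$ and the point mass at $\theta$ with weights $1-t$ and $t$. Since $w\ge0$,
\[
V\ge B(\pi^t)+\int w\,d\pi^t\ge(1-t)V+t\,\mathcal R(\theta,\delta_{\pi^t}),
\]
and therefore $\mathcal R(\theta,\delta_{\pi^t})\le V$. For fixed data, the posterior under $\pi^t$ is a mixture of the posterior under $\pi$ and the point mass at $\theta$, and the weight of the latter tends to zero with $t$. The Fr\'echet mean is $1$-Lipschitz for the Wasserstein distance \cite{Sturm}, so $\delta_{\pi^t}\to\delta_\pi$ pointwise. Fatou's lemma gives $\mathcal R(\theta,\delta_\pi)\le V<\mathcal R_0$.

Finally, $\delta_\pi$ has finite Bayes risk and is the unique Bayes estimator up to null sets, which are the same for all $\theta$. It is therefore admissible.
\end{proof}

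\subsection{Convex losses and minimax estimators}

We now take $P$ to be $K$-invariant, so that the law $g_*P$ depends only on $\theta=go$. We also allow a general loss $f(g^{-1}\delta)$. The function $f:M\to[0,\infty)$ is assumed to be $K$-invariant, $C^1$ and strictly convex, to tend to infinity at infinity, and to satisfy
\begin{equation}\label{eqn:growth}
f(y)\le C(1+f(x))\qquad\text{whenever }d(x,y)\le1
\end{equation}
for some constant $C$. By convexity, (\ref{eqn:growth}) implies $|\nabla f|\le C(1+f)$. Examples are $d(o,\cdot)^2$ and $\cosh d(o,\cdot)-1$, and on $\PD_p$ also Stein's loss $\tr A-\log\det A-p$. Let $M_0\subset M$ be the Euclidean de Rham factor through $o$. For $\PD_p$ it consists of the scalar matrices, and for hyperbolic space it is $\{o\}$.

\begin{thm}\label{thm:convex}
Let $T$ be a $G$-equivariant estimator with finite risk, based on a sample of any size. Suppose that $T\notin M_0$ with positive probability when $\theta=o$. Let $\xi$ be a regular point whose direction is orthogonal to $M_0$. Then for all sufficiently small $\varepsilon>0$, the estimator $\Phi_\xi^\varepsilon(T)$ has constant risk strictly below that of $T$.
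\end{thm}

The proof uses the Schur--Ostrowski criterion in its form for reflection groups \cite{EP}, whose short proof we include.

\begin{proof}
All expectations below are taken at $\theta=o$, where the law of $T$ is $K$-invariant. The risk of $\Phi_\xi^\varepsilon(T)$ at $go$ is $\E f(\Phi^\varepsilon_{g^{-1}\xi}(T))$. Since $g^{-1}\xi\in K\xi$, this does not depend on $g$. By (\ref{eqn:growth}) we may differentiate under the expectation, and averaging over $K$ gives
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\E f(\Phi^\varepsilon_\xi(T))=-\E\langle\nabla f(T),\nabla\bar\beta(T)\rangle,\qquad\bar\beta(x)=\int_K\beta_\xi(kx)\,dk.
\]
It remains to show that $\langle\nabla f,\nabla\bar\beta\rangle$ is nonnegative, and positive outside $M_0$.

Identify a maximal flat through $o$ with its tangent space $\mathfrak a$. By $K$-invariance it suffices to work at a point $H$ of the closed positive Weyl chamber in $\mathfrak a$. Let $\varphi$ be $f$ or $\bar\beta$. On $\mathfrak a$, the gradient of $\varphi$ is tangent to $\mathfrak a$, and $\varphi$ is convex and invariant under each root reflection $s_\alpha$. Hence
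\[
0\le\langle\nabla\varphi(H)-\nabla\varphi(s_\alpha H),H-s_\alpha H\rangle=\frac{4}{|\alpha|^2}\langle\nabla\varphi(H),\alpha\rangle\langle H,\alpha\rangle.
\]
For $\varphi=f$ the inequality is strict unless $\langle H,\alpha\rangle=0$. When $\langle H,\alpha\rangle=0$, invariance gives $\langle\nabla\varphi(H),\alpha\rangle=0$. Consequently $\nabla\bar\beta(H)$ is dominant, and so is $\nabla f(H)-\eta H$ for some $\eta>0$.

The vector $\nabla\bar\beta(H)$ is orthogonal to $M_0$, so it lies in the span of the roots. Being dominant, it is a nonnegative combination of simple roots. Therefore
\[
\langle\nabla f(H),\nabla\bar\beta(H)\rangle\ge\eta\,\langle H,\nabla\bar\beta(H)\rangle\ge\eta\,\bar\beta(H),
\]
where the last step uses convexity and $\bar\beta(o)=0$.

The average of the orbit $KH\subset T_oM$ is fixed by $K$, so it is tangent to $M_0$ and orthogonal to $\nabla\beta_\xi(o)$. Lemma \ref{lem:strict} thus gives $\bar\beta(H)\ge0$, with equality only if $KH\subset T_oF_\xi$. The orbits of the connected group $K$ meet $T_oF_\xi$ orthogonally. So in the case of equality $KH$ is a single point, which means that $H\in M_0$.
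\end{proof}

For the rest of the paper we observe a single point $X$ with law $g_*P$, where $\int f\,dP<\infty$. By the Iwasawa decomposition, there is a closed solvable subgroup $S\subset G$ that acts simply transitively on $M$. Let $Z$ be the random element of $S$ for which $Zo$ has law $P$, and put
\[
q(y)=\E f(Zy),\qquad y\in M.
\]
This function is finite by (\ref{eqn:growth}), is strictly convex, and tends to infinity by Fatou's lemma. Let $y_*$ be its unique minimizer.

The first part of the next theorem is a case of the Hunt--Stein--Kiefer theorem \cite{BM,Kiefer}, which we prove for completeness. The second part adapts the averaging argument of Takemura \cite{Takemura}, with the Fr\'echet mean in place of the arithmetic mean.

\begin{thm}\label{thm:minimax}
The minimax risk is $q(y_*)$, and it is the constant risk of the estimator defined by $\delta_*(so)=sy_*$ for $s\in S$. Moreover, let $\delta_K(x)$ be the Fr\'echet mean of $k^{-1}\delta_*(kx)$, with $k$ uniform in $K$. Then $\delta_K$ is $K$-equivariant and minimax.
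\end{thm}

\begin{proof}
At $\theta=so$ we may write $X=sZo$, so $\delta_*$ has risk $q(y_*)$. For the lower bound, let $\nu$ be a right Haar measure on $S$, let $C\subset S$ be a compact set containing the identity, and put $q_C(y)=\E[f(Zy);Z\in C]$. Since $S$ is solvable, it is amenable. Hence for every $\eta>0$ there is a compact $F\subset S$ of positive measure with $\nu(FC^{-1})\le(1+\eta)\nu(F)$ \cite{EG}. For any estimator $\delta$, the substitution $x=sZ$ gives
\[
\int_{FC^{-1}}\E f\big(s^{-1}\delta(sZo)\big)\,d\nu(s)\ge\int_Fq_C\big(x^{-1}\delta(xo)\big)\,d\nu(x)\ge\nu(F)\inf q_C.
\]
The maximum risk of $\delta$ is therefore at least $\inf q_C$. As $C$ increases to $S$, the continuous functions $q_C$ increase to $q$, and they tend to infinity at infinity as soon as $Z\in C$ has positive probability. By Dini's theorem, $\inf q_C\to q(y_*)$.

Each estimator $x\mapsto k^{-1}\delta_*(kx)$ has constant risk $q(y_*)$. By Jensen's inequality, the risk of $\delta_K$ is no larger. Its equivariance follows from the invariance of Haar measure on $K$.
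\end{proof}

On real hyperbolic space there is a simpler answer: move the observation a fixed distance toward the origin.

\begin{thm}\label{thm:hyp}
Let $M=\HH^m$ with $m\ge2$, and suppose that $P$ is not a point mass. The function $t\mapsto\int f(\Phi_\xi^t(x))\,dP(x)$ does not depend on $\xi$, and it has a unique minimizer $t_*>0$. Its minimum is the minimax risk. The estimator $S_{t_*}(X)$, which moves $X$ a distance $t_*$ along the ray from $X$ through $o$, is minimax, and its risk is strictly below the minimax risk at every $\theta$.
\end{thm}

\begin{proof}
Independence of $\xi$ follows from $K$-invariance. Choose $S$ to fix $\xi$. The isometries fixing both $o$ and $\xi$ normalize $S$, and they preserve the radial objects $P$ and $f$. Hence they preserve $q$ and fix $y_*$. So $y_*=\Phi^{t_*}_\xi(o)$ for some $t_*\in\R$, and $\delta_*=\Phi_\xi^{t_*}$. The function in the statement is $q(\Phi^t_\xi(o))$. It is strictly convex, and it has negative derivative at $0$ by the proof of Theorem \ref{thm:convex}. Thus $t_*>0$.

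Normalize the curvature to be $-1$. Let $\zeta\in\partial M$, let $r=d(x,\theta)$, and let $\phi$ be the angle at $x$ between the directions to $\theta$ and to $\zeta$. Then $e^{\beta_\zeta(\theta)-\beta_\zeta(x)}=\cosh r-\sinh r\cos\phi$, and the law of cosines becomes
\[
\cosh d(\Phi^t_\zeta(x),\theta)=e^{-t}\cosh r+e^{\beta_\zeta(\theta)-\beta_\zeta(x)}\sinh t.
\]
Combining this with (\ref{eqn:chain}), where $\eta=\xi(\theta)$, we obtain
\[
d(S_{t_*}(x),\theta)\le d(\Phi^{t_*}_\eta(x),\theta)\qquad\text{for all }x.
\]
The inequality is strict unless $\beta_\eta(x)=d(o,x)$, which confines $x$ to a geodesic through $\theta$. Since $m\ge2$, the point $X$ lies off this geodesic with positive probability. The loss is a strictly increasing function of distance, and $\Phi^{t_*}_\eta(X)$ has risk $q(y_*)$. The theorem follows.
\end{proof}

For example, by the computation in Proposition \ref{prop:example}, the minimax risk on $\HH^2$ for the loss $\cosh d-1$ is $\sqrt{1+2\mathcal R_0}-1$, where $\mathcal R_0$ is the risk of $X$. The ratio of the minimax risk to the risk of the unbiased estimator can therefore be arbitrarily small.

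\end{document}
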